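\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{rmks}{\begin{trivlist}\item[]{\bf Remarks:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}

\def\rk{\mathop{\rm rk}\nolimits}
\def\Nm{\mathop{\rm Nm}\nolimits}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{{\mathcal O}}

\title{Stiefel-Whitney classes and the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In 1882 Dedekind and Weber proved the Riemann-Roch theorem by a method which, in modern terms, pushes a line bundle down from a curve to the projective line and splits the result into line bundles \cite{DW}. This article applies the same method to a question modulo $2$.

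The question comes from Higgs bundles for the group $SL(n,\R)$ on a compact Riemann surface $\Sigma$. Generically the underlying orthogonal bundle $V$ is the direct image of a line bundle on a spectral curve $S$, and one wants to read off the Stiefel-Whitney class $w_2(V)$ from that line bundle. Hitchin's answer \cite[Theorem 1]{Hit} expresses it through the parities of two theta characteristics, one on $S$ and one on $\Sigma$. Behind it is a formula for arbitrary orthogonal bundles, which is found in Serre \cite[Th\'eor\`eme 2]{Ser}.

The difficulty is to see why the parity of the dimension of a space of holomorphic sections should be topological. In \cite{Hit} this is supplied by Atiyah's work \cite{At}: the parity is the mod $2$ index of an elliptic operator, so it defines a homomorphism on $KO(\Sigma)$, which is then evaluated on generators. A more algebraic route is offered by a calculation of Choe and Hitching \cite{CH}, which uses a maximal isotropic subbundle, Serre duality and Riemann-Roch.

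Here we make two observations instead. On the projective line the parity is visibly equal to $w_2$, because every bundle splits. And if a bundle on $\Sigma$ is reglued along a small circle, then its direct image on the line is reglued by the same loop. Together these give the formula, for every rank and determinant at once. The proof uses a nonconstant meromorphic function on $\Sigma$, the splitting of vector bundles on $\PP^1$ and the textbook properties of $w_2$. It needs no index theory, $KO$-theory or deformation invariance, and no higher sheaf cohomology appears. We finish by counting the spectral data for which $w_1=w_2=0$.

\section{Orthogonal bundles}\label{orth}

An {\it orthogonal bundle} on a compact connected Riemann surface $X$ is a holomorphic vector bundle $E$ with a nondegenerate holomorphic symmetric bilinear form. It has local holomorphic orthonormal frames, by the Gram-Schmidt process. Topologically $E$ is the complexification of a real subbundle $E_{\R}$ on which the form is positive definite, and $w_i(E)$ means $w_i(E_{\R})$. The line bundle $\det E$ is again orthogonal, and is the line bundle with trivial square which corresponds to $w_1(E)\in H^1(X,\Z_2)$. We identify $H^2(X,\Z_2)$ with $\Z_2$.

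Recall the description of $w_2$ as an obstruction \cite[\S 12]{MS}. An orthonormal $(r-1)$-frame in $\C^r$ completes uniquely to a matrix in $SO(r,\C)$. This group is connected, and for $r\ge 3$ its fundamental group is $\Z_2$. Suppose $E$ has rank $r\ge 3$, and let $D\subset X$ be a closed disc with interior $D^\circ$. Then $E$ has a continuous field of orthonormal $(r-1)$-frames over $X\setminus D^\circ$. In terms of an orthonormal frame over $D$, the boundary values of any such field form a loop $a$ in $SO(r,\C)$, and $w_2(E)$ is its class $[a]\in\Z_2$.

Now let $u:E\rightarrow E'$ be a continuous isometry of orthogonal bundles, defined only over $X\setminus D^\circ$. Choose continuous orthonormal frames for both bundles over $D$. The matrix of $u$ along $\partial D$ is a loop $\gamma$, which lies in $SO(r,\C)$ once we have changed the sign of a frame vector if necessary. Applying $u$ to a field of frames replaces $a$ by $\gamma a$, so
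\begin{equation}
w_2(E)+w_2(E')=[\gamma].
\label{glue}
\end{equation}
Adding trivial summands changes neither side. Thus (\ref{glue}) holds in every rank, if for $r<3$ we understand $[\gamma]$ as the class of $\gamma\oplus 1$ in $\pi_1(SO(3,\C))$.

\section{The projective line}

A holomorphic vector bundle on $\PP^1$ is a direct sum of line bundles $\OO(k_i)$, and the integers $k_i$ are unique up to order \cite{Gr}. For an orthogonal bundle they determine $w_2$.

\begin{prp}\label{line}
If $E$ is an orthogonal bundle on $\PP^1$, then
$$w_2(E)=\dim H^0(\PP^1,E(-1)) \bmod 2.$$
\end{prp}

\begin{prf}
Group the summands $\OO(k_i)$ according to the sign of $k_i$, so that $E=E_+\oplus E_0\oplus E_-$. Then
$$\dim H^0(\PP^1,E(-1))=\sum_{k_i>0}k_i=\deg E_+.$$
A pairing of $\OO(k)$ with $\OO(\ell)$ vanishes when $k+\ell>0$, so $E_+\oplus E_0\subseteq E_+^{\perp}$. This is an equality, because $E\cong E^*$ gives $\rk E_+=\rk E_-$. The form on $E_0\cong E_+^\perp/E_+$ is therefore nondegenerate. Its coefficients are constant, so $E$ is the orthogonal sum of a trivial orthogonal bundle $E_0$ and a bundle $F=E_0^\perp$ in which $E_+$ is isotropic of half the rank.

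A purely imaginary isotropic vector is zero. Hence taking real parts maps $E_+$ injectively to $F_{\R}$, and by comparing ranks this is an isomorphism of real bundles. So $w_2(E)=w_2(F_{\R})=c_1(E_+) \bmod 2$.
\end{prf}

\section{Direct images}\label{direct}

Let $f:X\rightarrow Y$ be a nonconstant holomorphic map of compact Riemann surfaces, and $M$ a line bundle on $X$ with an isomorphism $M^2\cong K_X\otimes f^*K_Y^*$, where $K_X,K_Y$ are the canonical bundles. The derivative $df$ is then a section of $M^2$. If $V$ is an orthogonal bundle on $X$, relative duality makes $f_*(V\otimes M)$ orthogonal, as in \cite[\S 4]{Hit}. Explicitly, its fibre at a regular value $y$ is the sum of the fibres of $V\otimes M$ above $y$, and the form is
\begin{equation}
(s,s')_y=\sum_{f(q)=y}\frac{(s,s')_q}{df_q}.
\label{form}
\end{equation}
To see what happens at a branch value, write $f$ near a point above it as $t=z^k$. Take a holomorphic orthonormal frame $e_a$ of $V$ and a section $\mu$ of $M$ with $\mu^2=dz\otimes \partial_t$. These $k$ sheets contribute a summand with basis $z^ie_a\mu$, $0\le i<k$, and
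$$(z^ie_a\mu,z^je_b\mu)=\frac{\delta_{ab}}{k}\sum_{z^k=t}z^{i+j+1-k}=\delta_{ab}\,\delta_{i+j,k-1}.$$
So (\ref{form}) extends holomorphically and remains nondegenerate.

Now let $\Sigma$ be a compact connected Riemann surface with canonical bundle $K$. Fix a theta characteristic $K^{1/2}$ and a nonconstant holomorphic map $f:\Sigma\rightarrow \PP^1$. Since $K_{\PP^1}\cong\OO(-2)$ we may take $M=K^{1/2}\otimes f^*\OO(1)$, and then each orthogonal bundle $V$ on $\Sigma$ gives an orthogonal bundle
$$\hat V=f_*(V\otimes M)$$
on $\PP^1$. We compare their Stiefel-Whitney classes.

\begin{prp}\label{push}
Let $V$ be an orthogonal bundle of rank $n$ on $\Sigma$, and let $V_0$ be the orthogonal sum $\OO^{\oplus(n-1)}\oplus\det V$. Then
$$w_2(V)=w_2(\hat V)+w_2(\hat V_0).$$
\end{prp}

\begin{prf}
Choose a closed disc $\Delta\subset \PP^1$ containing no branch value. Its inverse image is a disjoint union of discs $D_1,\dots,D_d$, each mapped homeomorphically onto $\Delta$.

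Surround the finitely many points lying over branch values by small closed discs, disjoint from each other and from the $D_j$. On these choose holomorphic orthonormal sections $e_1,\dots,e_{n-1}$ of $V$. The surface $\Sigma\setminus D_1^\circ$ deformation retracts onto the union of the small discs and finitely many arcs, and the space $SO(n,\C)$ of orthonormal $(n-1)$-frames is connected. So the $e_i$ extend to continuous orthonormal sections over $\Sigma\setminus D_1^\circ$. There
$$u(v)=\big((v,e_1),\dots,(v,e_{n-1}),\,e_1\wedge\dots\wedge e_{n-1}\wedge v\big)$$
defines an isometry $u:V\rightarrow V_0$, which is holomorphic on the small discs. Choose orthonormal frames of $V$ and $V_0$ over $D_1$ as in Section \ref{orth}, and let $\gamma$ be the resulting loop. Since $w_2(V_0)=0$, equation (\ref{glue}) gives
$$w_2(V)=[\gamma].$$

Over $\PP^1\setminus\Delta^\circ$ the map $u$ induces an isometry $\hat u:\hat V\rightarrow \hat V_0$. At regular values it is the direct sum of $u\otimes 1$ over the sheets, and near a branch value it is the direct image of the holomorphic isometry $u\otimes 1$. The two descriptions agree where both apply, so $\hat u$ is continuous.

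For $j>1$ the map $u$ is defined on the whole of $D_j$, and there we choose orthonormal frames of $V$ and $V_0$ which correspond under $u$. Multiply the frames on each of $D_1,\dots,D_d$ by a section of $M$ whose square is $df$. By (\ref{form}) they combine to give orthonormal frames of $\hat V$ and $\hat V_0$ over $\Delta$. In these frames the matrix of $\hat u$ along $\partial\Delta$ is $\gamma\oplus 1\oplus\dots\oplus 1$, and so (\ref{glue}), applied now on $\PP^1$, gives $w_2(\hat V)+w_2(\hat V_0)=[\gamma]$.
\end{prf}

\section{Characteristic classes of spectral data}

For an orthogonal bundle $V$ on $\Sigma$ put
$$\varphi_\Sigma(V)=\dim H^0(\Sigma,V\otimes K^{1/2}) \bmod 2,$$
and define $\varphi_S$ in the same way for a curve $S$ with a theta characteristic. Following \cite{Hit} we write $1$ for the trivial line bundle and $\alpha(w_1(V))$ for $\det V$. The second formula below is Hitchin's theorem, and the first is Serre's.

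\begin{thm}\label{main}
For any theta characteristic $K^{1/2}$ and any orthogonal bundle $V$ of rank $n$ on $\Sigma$,
\begin{equation}
w_2(V)=\varphi_\Sigma(V)+\varphi_\Sigma(\det V)+(n-1)\varphi_\Sigma(1).
\label{general}
\end{equation}
In particular, suppose that $\pi:S\rightarrow\Sigma$ is a smooth spectral curve, cut out in the total space of $K$ by $x^n+a_1x^{n-1}+\dots+a_n$ with $a_i\in H^0(\Sigma,K^i)$. Suppose that $L^2\cong K_S\otimes\pi^*K^*$, and give $V=\pi_*L$ the form (\ref{form}). If $\varphi_\Sigma(1)=0$, and $\varphi_S$ is defined by $K_S^{1/2}=L\otimes\pi^*K^{1/2}$, then
$$w_2(V)=\varphi_S(1)+\varphi_\Sigma(\alpha(w_1(V))).$$
\end{thm}

\begin{prf}
The projection formula gives $\hat V(-1)=f_*(V\otimes K^{1/2})$, and a bundle and its direct image have the same global sections. So Proposition \ref{line} says that $w_2(\hat V)=\varphi_\Sigma(V)$. Likewise
$$w_2(\hat V_0)=\varphi_\Sigma(V_0)=\varphi_\Sigma(\det V)+(n-1)\varphi_\Sigma(1),$$
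and Proposition \ref{push} becomes (\ref{general}).

When $V=\pi_*L$ we have $V\otimes K^{1/2}=\pi_*K_S^{1/2}$, and hence $\varphi_\Sigma(V)=\varphi_S(1)$.
\end{prf}

\begin{rmks}

\noindent 1. The topological invariance of $\varphi_\Sigma(V)$, which comes from the work of Atiyah \cite{At} and Mumford \cite{Mum}, has not been assumed. It is a consequence of (\ref{general}).

\noindent 2. The closest elementary argument that we know is in \cite[Theorem 2.3]{CH}. For a bundle of even rank with an isotropic subbundle $W$ of half the rank, Choe and Hitching show that $\varphi_\Sigma(V)=\deg W \bmod 2$. They use Serre duality and the skew-symmetry of the extension class to see that a connecting homomorphism has even rank, and then apply Riemann-Roch. Their purpose is to deduce $w_2(V)=\deg W \bmod 2$ from (\ref{general}), but the argument can be reversed. One must then reduce to even rank and trivial determinant, construct $W$ by induction from Tsen's theorem or a substitute, and identify $\deg W$ with $w_2$ topologically. Only the last of these steps is needed here, since on $\PP^1$ the splitting exhibits both the isotropic subbundle and the sections. That step is standard, and is used for the canonical section in \cite[\S 3]{Hit}.

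\noindent 3. The relation between theta characteristics on a branched covering and liftings to the spin group is studied in \cite{Ser} and \cite{EOP}. Hitchin points out after his theorem that a square root such as $M$ is a $KO$-orientation of the covering map. In that language our proof factors the map from $\Sigma$ to a point through $\PP^1$, where both stages can be carried out by hand.
\end{rmks}

The theorem is applied in \cite{Hit} to count the line bundles $L$ with $w_1(V)=w_2(V)=0$, using normal forms of quadratic functions and separate arguments for odd and even $n$. Since (\ref{general}) holds for every theta characteristic, we can instead average over them. Write $\epsilon(\theta)=(-1)^{\dim H^0(\theta)}$. For this application only, we quote the classical fact that a curve of genus $g$ has $2^{g-1}(2^g+1)$ even theta characteristics \cite[Theorem 3]{At}, or equivalently
\begin{equation}
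\sum_\theta\epsilon(\theta)=2^g.
\label{even}
\end{equation}

\begin{prp}\label{count}
Let $\Sigma$ have genus $g>1$, let $S$ be as in Theorem \ref{main}, and put $p=(n^2-1)(g-1)$. The number of square roots $L$ of $K_S\otimes\pi^*K^*$ with $w_1(\pi_*L)=w_2(\pi_*L)=0$ is $2^{2p-1}+2^{p-1}$ for odd $n$, and $2^{2p-1}+2^{p+g-1}$ for even $n$.
\end{prp}

\begin{prf}
Let $N_i$ be the number of $L$ with $w_1=0$ and $w_2=i$. We find the sum and the difference of $N_0$ and $N_1$.

\noindent 1. The sum is obtained as in \cite{Hit}, from the standard formulae \cite{BNR}
$$\pi_*\OO\cong\OO\oplus K^{-1}\oplus\dots\oplus K^{1-n},\qquad \det\pi_*(L\otimes U)\cong\det\pi_*L\otimes\Nm U,$$
where $\Nm$ is the norm map. The first shows that $S$ is connected, of genus $n^2(g-1)+1=p+g$. It also shows that if $A$ has degree zero and $\pi^*A$ has a nonzero section, then $A$ is trivial. Thus $\pi^*$ is injective on $H^1(\Sigma,\Z_2)$, and its transpose $\Nm:H^1(S,\Z_2)\rightarrow H^1(\Sigma,\Z_2)$ is surjective. By the second formula the $2^{2(p+g)}$ choices of $L$ are shared equally among the $2^{2g}$ values of $w_1$, so $N_0+N_1=2^{2p}$.

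\noindent 2. Let $A,B$ be orthogonal line bundles and $\theta$ a theta characteristic on $\Sigma$. Since $w_2(A\oplus B)$ is the intersection number $(A,B)$, formula (\ref{general}) gives the Riemann-Mumford relation
$$\epsilon(AB\theta)\,\epsilon(B\theta)=(-1)^{(A,B)}\epsilon(A\theta)\,\epsilon(\theta).$$
Sum this over $B$. As the intersection form is nondegenerate, we find that $\sum_\theta\epsilon(A\theta)\epsilon(\theta)$ is $2^{2g}$ if $A$ is trivial and $0$ otherwise.

For $V=\pi_*L$, formula (\ref{general}) reads
$$(-1)^{w_2(V)}\,\epsilon(\det V\otimes\theta)\,\epsilon(\theta)=\epsilon(L\otimes\pi^*\theta)\,\epsilon(\theta)^n.$$
Sum over all $L$ and $\theta$. On the left only the $L$ with $\det V$ trivial survive. On the right, for fixed $\theta$ the bundle $L\otimes\pi^*\theta$ runs through the theta characteristics of $S$, so (\ref{even}) applies. We obtain
$$2^{2g}(N_0-N_1)=2^{p+g}\sum_\theta\epsilon(\theta)^n.$$
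The last sum is $2^g$ for odd $n$ and $2^{2g}$ for even $n$. Hence $N_0-N_1$ is $2^p$ or $2^{p+g}$ respectively, and the result follows.
\end{prf}

\begin{rmk}
For $n=2m$, Proposition 2 in the arXiv version of \cite{Hit} has a factor $(-1)^{m(g-1)}$ in front of $2^{p+g-1}$. With that factor the expression counts the $L$ with $w_1=0$ and $w_2=m(g-1) \bmod 2$, which is the value of $w_2$ on the canonical section. The case $n=g=2$ provides a check. There the description by $Sp(2,\R)$ in \cite[\S 6]{Hit} gives $\frac12\binom{4}{2}2^4=48$ line bundles with $w_2=0$, in agreement with the value $2^5+2^4$ of Proposition \ref{count}.
\end{rmk}

\end{document}
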